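\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bu}{\mathbf u}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
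\newcommand{\dbar}{\bar\partial}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rd}{\mathrm d}

\begin{document}

\title{Orienting Moduli Spaces of Real Maps\\ by Counting Zeros of a One-Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Georgieva and Zinger on which real Gromov-Witten theory in positive genus rests: a real orientation on a real symplectic $2n$-manifold orients the compactified moduli spaces of real maps, up to a twist by $(\det\dbar_{\C})^{\otimes(n+1)}$. The main step is an explicit formula for the contribution of the domain curve. It is built from one real meromorphic one-form and finite-dimensional linear algebra. Its continuity at nodal curves comes down to the two ways of smoothing a crossing in the plane. The contribution of the map is handled by elementary obstruction theory, for smooth and nodal domains at once.
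\end{abstract}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}
\label{intro_sec}

Real Gromov-Witten invariants count $J$-holomorphic curves preserved by an anti-symplectic involution of the target. The curves must be counted with signs, and suitable signs were first found in genus~0 by Welschinger \cite{Wel4,Wel6}. In general, the moduli space of real maps is assembled from pieces indexed by the topological type of the involution on the domain. The pieces meet along walls of maps with nodal domains~\cite{Liu}, so one needs orientations that match across the walls. Georgieva and Zinger~\cite{GZ} identified a topological structure on the target which supplies such orientations in every genus.

This paper gives a new proof of their theorem in its full generality. The hardest part of the original argument concerns the moduli space of the domains. We replace that part by a construction with the zeros of a real one-form, and we shorten the rest.

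\subsection{Terminology and setup}
\label{setup_subs}

Let $(Y,\phi)$ be a space with an involution and $Y^{\phi}$ be its fixed locus. A \textsf{real bundle pair} over~$Y$ is a complex vector bundle~$V$ with a fiberwise antilinear involution covering~$\phi$. We omit this involution from the notation and write $V^{\R}\!\lra\!Y^{\phi}$ for the real vector bundle that it fixes. Maps and sections commuting with the involutions are called \textsf{real}.

A \textsf{marked real curve} $\cC$ consists of a compact connected, possibly nodal, Riemann surface~$\Si$, an anti-holomorphic involution~$\si$ on~$\Si$, and $2l$ distinct smooth points $z_1^{\pm},\ldots,z_l^{\pm}$ with $z_i^-=\si(z_i^+)$. The stable ones of arithmetic genus~$g$ form the real Deligne-Mumford space $\R\ov\cM_{g,l}$. If $\Si$ is smooth, $\Si^{\si}$ is a union of circles, whose number we denote by~$|\si|_0$.

A \textsf{real symplectic manifold} $(X,\om,\phi)$ is a symplectic manifold with a smooth involution satisfying $\phi^*\om=-\om$. Let $\cJ_{\om}^{\phi}$ be the space of $\om$-compatible almost complex structures with $\phi^*J=-J$. For $J\in\cJ_{\om}^{\phi}$ and $B\in H_2(X;\Z)$, we denote by $\ov\fM_{g,l}(X,B;J)^{\phi}$ the moduli space of stable real $J$-holomorphic maps of degree~$B$ from genus~$g$ real curves with $l$ pairs of marked points. All topological types of~$\si$ are included. The operator~$\dbar$ on the real sections of the trivial pair $\Si\times\C$ defines a real line bundle $\det\dbar_{\C}$ over this space. For a real vector space or bundle~$V$, possibly virtual, we write $\la(V)=\La_{\R}^{\mathrm{top}}V$.

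\subsection{Real orientations and the main theorem}
\label{main_subs}

\begin{dfn}[{\cite[Definitions~1.2,~5.1]{GZ}}]\label{RO_dfn}
A \textsf{real orientation} on a real bundle pair~$V$ over $(Y,\phi)$ is a choice of
\begin{enumerate}[label=(RO\arabic*),leftmargin=*,nosep]
\item a rank~1 real bundle pair~$L$ over $(Y,\phi)$,
\item a homotopy class of isomorphisms $\psi\!:\La_{\C}^{\mathrm{top}}V\lra L^{\otimes2}$ of real bundle pairs, and
\item a spin structure on $(V\oplus2L^*)^{\R}$, with this bundle oriented by~$\psi$.
\end{enumerate}
A real orientation on $(X,\om,\phi)$ is one on the pair $(TX,\rd\phi)$. If one exists, $(X,\om,\phi)$ is called \textsf{real-orientable}.
\end{dfn}

The condition $w_2(V^{\R})=w_1(L^{\R})^2$ imposed in~\cite{GZ} says exactly that a spin structure as in~(RO3) exists.

\begin{thm}[{\cite[Theorem~1.3]{GZ}}]\label{main_thm}
Suppose $(X,\om,\phi)$ is a real symplectic $2n$-manifold with a real orientation. For all $g,l\in\Z^{\ge0}$, $B\in H_2(X;\Z)$, and $J\in\cJ_{\om}^{\phi}$, the real orientation determines an orientation of the line bundle
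\begin{equation}\label{main_e}
\la\big(T\ov\fM_{g,l}(X,B;J)^{\phi}\big)\otimes\big(\det\dbar_{\C}\big)^{\otimes(n+1)}
\lra\ov\fM_{g,l}(X,B;J)^{\phi}.
\end{equation}
If $n$ is odd, it therefore orients $\ov\fM_{g,l}(X,B;J)^{\phi}$.
\end{thm}

The tangent bundle in~\eqref{main_e} is the virtual one; its meaning is recalled in Section~\ref{det_subs}. For $X$ compact and $n$ odd, the real Gromov-Witten invariants of \cite[Theorem~1.4]{GZ} are obtained by inserting this orientation into the virtual class constructions of \cite{FO,LT}, carried out equivariantly as in \cite[Section~7]{Sol}. That step is unchanged and we do not repeat it. Our orientation is defined whether or not the maps are holomorphic, and it is continuous in~$J$, as that step requires.

\subsection{Previous results and credits}
\label{prev_subs}

The proof of Theorem~\ref{main_thm} in \cite[Sections~5,6]{GZ}, summarized in~\cite{GZsurvey}, is the only one known to us. We keep three of its ideas: splitting~\eqref{main_e} into a factor for the map and a factor for the domain, treating the first by trivializing $TX\oplus2L^*$ over the domain, and including the sign $(-1)^{|\si|_0}$ in the second.

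The trivialization is constructed in~\cite{GZ} for smooth and one-nodal domains and in~\cite{RBP} for all nodal domains. These arguments use the classification of real bundle pairs from~\cite{BHH}, halves of~$\Si$ with crosscaps, and a separate treatment of each kind of node. Lemma~\ref{frame_lmm} needs none of this. It rests on the same vanishing homotopy groups of $\SL_m\C$, used cell by cell as in equivariant obstruction theory~\cite{Bredon}.

The factor for the domain is oriented over smooth curves by Cr\'etois~\cite{Cretois}, who computes how automorphisms of real bundle pairs act on determinant lines; real divisors already play a role there. In~\cite{GZ}, it is oriented by trivializing $(T^*\Si)^{\otimes2}\oplus2T\Si$. A spin structure on the real part of this bundle is then followed through four types of degenerations. The effect of changing it is found by a further degeneration and \cite[Proposition~8.1.7]{FOOO}. Our treatment of this factor, in Section~\ref{curves_sec}, is the new part of the paper and involves no spin structures or bundle trivializations. The exact sequences in it are the ones that relate Deligne's pairing to determinants of cohomology; see \cite{Deligne} and \cite[Section~XIII.5]{ACG}. Lemma~\ref{KS_lmm} is a computation of Harris and Mumford \cite[Section~2]{HM}. We prove what we need of both.

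The results used without proof are textbook facts about curves and the foundational statements listed in Section~\ref{review_sec}. The latter describe the objects appearing in~\eqref{main_e} and make no assertion about orientability.

\section{Outline of the proof}
\label{outline_sec}

At a map~$u$ with stable domain~$\cC$, the fiber of~\eqref{main_e} is
\begin{equation}\label{split_e}
\Big(\det D_u\otimes(\det\dbar_{\C})^{\otimes n}\Big)\otimes
\Big(\la\big(T_{\cC}\R\ov\cM_{g,l}\big)\otimes\det\dbar_{\C}\Big),
\end{equation}
where $D_u$ is the linearized Cauchy-Riemann operator. Proposition~\ref{maps_prp} orients the first factor and Proposition~\ref{curves_prp} the second.

If $\cC$ is smooth, the cotangent space of $\R\ov\cM_{g,l}$ is a space~$Q$ of quadratic differentials. A real meromorphic one-form~$\eta$, together with a nonvanishing real one-form~$\theta$ near the zeros of~$\eta$, orients $\la(Q)\otimes\det\dbar_{\C}$. We multiply this orientation by
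$$(-1)^{l+|\si|_0+\nu},\qquad
\nu=\#\big\{x\in\Si^{\si}\!:\,\eta(x)=0,~\theta(x)<0\big\}.$$
The product is independent of~$\theta$ by a determinant computation, and independent of~$\eta$ because the nonzero forms make up a connected set. On crossing a wall, $|\si|_0+\nu$ changes parity. The determinant of the map from the cotangent space to~$Q$ changes sign as well, and the two signs cancel.

\section{Notation and review}
\label{review_sec}

An orientation of a real line orients its dual, and the square of a real line is canonically oriented. In an exact sequence $0\to V'\to V\to V''\to0$, orientations of two terms orient the third through $\la(V)=\la(V')\otimes\la(V'')$. Longer exact sequences are broken into short ones.

\subsection{Families of real curves}
\label{fam_subs}

A \textsf{real family} is a proper flat holomorphic family $\pi\!:\cU\!\lra\!\De$ of marked nodal curves over a neighborhood of $0\in\C^N$, with compatible anti-holomorphic involutions on~$\cU$ and $(\De,0)$ that interchange the sections $z_i^+$ and~$z_i^-$. The fibers $(\Si_t,\si_t)$ over the fixed locus $\De_{\R}\subset\De$ are marked real curves. We shrink~$\De$ without comment. A \textsf{continuous family} is locally the pullback of a real family by a continuous map from a metrizable space to~$\De_{\R}$.

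On a curve or a family, let $K$ be the (relative) dualizing sheaf and
$$P=\sum_{i=1}^l(z_i^++z_i^-),\qquad F=K(P).$$
A section of~$F$ over a curve is a meromorphic one-form on its normalization with at most simple poles over the marked points and nodes, no other poles, and opposite residues on the two branches at each node.

We use the following standard deformation theory; see \cite[Section~1]{DM} and \cite[Chapter~XI]{ACG}, and \cite{Seppala} and \cite[Section~3]{Liu} for the involutions.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]

\item\label{K1} The Kuranishi family of a stable marked real curve~$\cC$ is a real family. It is universal at each of its points, and the spaces~$\De_{\R}$ are the orbifold charts of $\R\ov\cM_{g,l}$.

\item\label{K2} If $\cC$ has $k$ nodes, there are coordinates $t_1,\ldots,t_N$ on~$\De$ such that $\cU$ is given by $xy=t_i$ near the $i$-th node, for $i\le k$. List the $r$ nodes fixed by~$\si$ first. Near each of them, $t_i$ is real on~$\De_{\R}$ and the involution is
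$$\textnormal{(E)}\quad(x,y)\lra(\bar y,\bar x)\qquad\hbox{or}\qquad
\textnormal{(H)}\quad(x,y)\lra(\bar x,\bar y).$$
The parameters of two nodes interchanged by~$\si$ are complex conjugate on~$\De_{\R}$.

\item\label{K3} Let $\Omega_{\pi}$ be the sheaf of relative K\"ahler differentials. Then $R^1\pi_*(\Omega_{\pi}\otimes F)=0$, and the dual of the Kodaira-Spencer isomorphism identifies $T^*\De$ with $\pi_*(\Omega_{\pi}\otimes F)$, compatibly with the involutions.

\item\label{K4} If $\cC'$ is obtained from~$\cC$ by marking another pair~$z^{\pm}$, forgetting this pair gives an exact sequence
\begin{equation}\label{forget_e}
0\lra T_{z^+}\Si\lra T_{\cC'}\R\ov\cM_{g,l+1}\lra T_{\cC}\R\ov\cM_{g,l}\lra0.
\end{equation}
For $\Si$ smooth, the surjection is dual to the inclusion of the spaces of quadratic differentials. A vector $v\in T_{z^+}\Si$ pairs with a real quadratic differential~$q$ as $\mathrm{Re}\,\mathrm{Res}_{z^+}(vq)$, up to a universal nonzero real factor.
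\end{enumerate}

Let $\De_{\R}^*\subset\De_{\R}$ be the dense subset of smooth fibers. By~\ref{K2}, we may take it to be a product of $r$ punctured intervals, $(k-r)/2$ punctured disks, and a ball. Its components are then labeled by the signs of $t_1,\ldots,t_r$.

\subsection{Determinant lines}
\label{det_subs}

Let $V$ be a real bundle pair over a real curve. A \textsf{real Cauchy-Riemann operator}~$D_V$ is a $\dbar$-operator plus a zeroth-order term which commutes with the involution, restricted to the real sections of~$V$. Its \textsf{determinant line} is
$$\det D_V=\la(\ker D_V)\otimes\la(\mathrm{cok}\,D_V)^*.$$
In a continuous family these lines form a line bundle, as the statement of Theorem~\ref{main_thm} presupposes. Locally, one makes the operators surjective by adding finitely many $(0,1)$-forms supported away from the nodes and takes the top exterior power of the resulting bundle of kernels. This combines the linear gluing of \cite[Section~3]{LT} with the algebra of \cite{KM,Zinger}; an exposition is in \cite[Appendix~A]{GZ}. The operators on~$V$ form an affine space, so the choice of~$D_V$ does not affect orientations. We use two formal properties, both valid in families.
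\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item\label{D1} An isomorphism $V\approx V'$ of real bundle pairs identifies the orientations of $\det D_V$ and $\det D_{V'}$, in a way that depends only on its homotopy class.
\item\label{D2} There is a natural isomorphism $\det D_{V\oplus V'}\approx\det D_V\otimes\det D_{V'}$.
\end{enumerate}

The operator~$\dbar_{\C}$ has kernel~$\R$ and cokernel $E=H^1(\Si;\cO)^{\si}$. Thus
\begin{equation}\label{E_e}
\det\dbar_{\C}=\la(E)^*.
\end{equation}
This identification is continuous in a real family. To see this, take $g$ continuously varying real $(0,1)$-forms, supported away from the nodes, which span the cokernel over~$0$. Their integrals against a frame of $\pi_*K$ are continuous, so they give a local frame for both sides of~\eqref{E_e}.

Finally, let $\bu=(\cC,u)$ be a stable real map and $D_u$ be the linearization of~$\dbar_J$ at~$u$. This is a real Cauchy-Riemann operator on $u^*TX$. Abbreviate $\ov\fM_{g,l}(X,B;J)^{\phi}$ to~$\ov\fM_l$. The line bundle $\la(T\ov\fM_l)$ is described by two identifications, both continuous in families.
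\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} If $\cC$ is stable, then $\la(T_{\bu}\ov\fM_l)=\det D_u\otimes\la(T_{\cC}\R\ov\cM_{g,l})$.
\item\label{T2} If $\bu'$ is obtained from~$\bu$ by marking another pair~$z^{\pm}$, then $\la(T_{\bu'}\ov\fM_{l+1})=\la(T_{z^+}\Si)\otimes\la(T_{\bu}\ov\fM_l)$.
\end{enumerate}
For $\cC$ stable, \ref{T2} is induced by~\ref{T1} and~\eqref{forget_e}. For $\cC$ unstable, it serves as the definition.

\section{Orientations from real frames}
\label{maps_sec}

In this section we orient the first factor in~\eqref{split_e}.

\begin{prp}\label{maps_prp}
Let $V$ be a rank~$n$ real bundle pair over a possibly nodal real curve. A real orientation on~$V$ determines an orientation of $\det D_V\otimes(\det\dbar_{\C})^{\otimes n}$. This orientation is preserved by isomorphisms of the data and is continuous in continuous families.
\end{prp}

Suppose $W$ is a real bundle pair of rank $m\ge3$ over $(\Si,\si)$ and $\mu$ is a nowhere zero real section of $\La_{\C}^mW$. Suppose also that $W^{\R}$, oriented by~$\mu$, has a spin structure, viewed as a double cover of its bundle of oriented frames. We call a frame of~$W$ by continuous real sections $e_1,\ldots,e_m$ \textsf{adapted} if $e_1\wedge\ldots\wedge e_m=\mu$ and the restriction of the frame to~$\Si^{\si}$ lifts to this double cover.

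\begin{lmm}\label{frame_lmm}
Adapted frames exist, and any two are homotopic through real frames.
\end{lmm}

\begin{proof}
The quotient of the normalization of~$\Si$ by the involution is a compact surface, possibly with boundary. Triangulate it, with the points coming from the nodes among the vertices. This induces a cell decomposition of~$\Si$ in which $\Si^{\si}$ is a graph and $\si$ interchanges the other cells in pairs.

Over~$\Si^{\si}$, the frames of~$W^{\R}$ with determinant~$\mu$ form a bundle with fiber $\SL_m\R$. Its spin cover has connected and simply connected fibers, since $m\ge3$. Over a graph, such a bundle has a section, unique up to homotopy. This proves both claims over~$\Si^{\si}$.

Over~$\Si$, the frames of~$W$ with determinant~$\mu$ form a bundle with fiber $\SL_m\C$, for which $\pi_0$, $\pi_1$, and $\pi_2$ vanish. Proceeding by dimension, extend the frame over one cell~$c$ from each pair and transport it to~$\si(c)$ by the involution. Extend a homotopy in the same way over the cells $c\times[0,1]$. All these cells have dimension at most~3, so there is no obstruction.
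\end{proof}

\begin{proof}[{\bf\emph{Proof of Proposition~\ref{maps_prp}}}]
There is nothing to prove if $n=0$. Otherwise let $W=V\oplus2L^*$. An isomorphism~$\psi$ as in~(RO2) gives a nowhere zero real section~$\mu$ of $\La_{\C}^{n+2}W$. By~\ref{D1} and~\ref{D2}, an adapted frame identifies the orientations of
$$\det D_V\otimes(\det D_{L^*})^{\otimes2}\qquad\hbox{and}\qquad(\det\dbar_{\C})^{\otimes(n+2)}.$$
Discarding the squares gives the required orientation. By Lemma~\ref{frame_lmm}, it does not depend on the frame and so is preserved by isomorphisms.

In a continuous family, extend the sections of an adapted frame from one fiber to a neighborhood and average them to make them real. They still form a frame on the nearby fibers, and we rescale~$e_1$ so that its determinant is~$\mu$. A section of a covering space over a compact set extends to a neighborhood of that set. Thus the lift to the spin cover extends as well, and the frame is adapted on all nearby fibers. Continuity now follows from~\ref{D1} and~\ref{D2}. Applied to a homotopy of~$\psi$, continuity shows that only the class of~$\psi$ matters.
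\end{proof}

\section{Orientations from real one-forms}
\label{curves_sec}

We now orient the second factor in~\eqref{split_e}. Call a marked real curve \textsf{well-marked} if each of its irreducible components carries at least three marked points. Such a curve is stable, its small deformations are well-marked, and every marked real curve becomes well-marked when suitable pairs are added.

\begin{prp}\label{curves_prp}
For every well-marked real curve~$\cC$, the line $\la(T_{\cC}\R\ov\cM_{g,l})\otimes\det\dbar_{\C}$ has a canonical orientation~$\fo_{\cC}$. These orientations
\begin{enumerate}[label=(\arabic*),leftmargin=*,nosep]
\item are continuous in~$\cC$ and are preserved by isomorphisms and by reordering the pairs;
\item are compatible with~\eqref{forget_e} and the complex orientation of $T_{z^+}\Si$.
\end{enumerate}
\end{prp}

Section~\ref{constr_subs} constructs an orientation from auxiliary choices. Section~\ref{smooth_subs} removes the choices for smooth curves, and Section~\ref{nodal_subs} completes the proof. All curves in this section are well-marked.

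\subsection{Three exact sequences}
\label{constr_subs}

The line bundles $\cO(-P)$, $F^{-1}$, and $F^{-1}(-P)$ have negative degree on every component of~$\Si$. By Serre duality,
\begin{equation}\label{van_e}
H^1(\Si;F)=H^1(\Si;K\otimes F)=H^1(\Si;F^{\otimes2})=0.
\end{equation}
In addition to $E=H^1(\Si;\cO)^{\si}$, we consider the real vector spaces
$$Q=H^0(\Si;K\otimes F)^{\si},\qquad S_1=H^0(\Si;F)^{\si},\qquad S_2=H^0(\Si;F^{\otimes2})^{\si}.$$

Choose a nonzero $\eta\in S_1$ which does not vanish at any node. This is possible for the following reason. The residues of a one-form on a component of the normalization can be prescribed freely subject to their sum being zero, and each component has a marked point. So for each node, some section of~$F$ is nonzero there. Since $S_1$ spans $H^0(\Si;F)$ over~$\C$, we only have to avoid finitely many proper subspaces of~$S_1$.

The zeros of~$\eta$, as a section of~$F$, form a $\si$-invariant divisor~$Z$ in the smooth locus of~$\Si$. Choose a nowhere zero real holomorphic section~$\theta$ of~$F$ on a neighborhood of~$Z$. We call $(\eta,\theta)$ an \textsf{admissible pair}. For $j=1,2$, let
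$$R_j=H^0\big(Z;F^{\otimes j}|_Z\big)^{\si},$$
with $Z$ taken with its multiplicities. Multiplication by~$\theta$ is an isomorphism $R_1\lra R_2$. By~\eqref{van_e}, there are exact sequences
\begin{gather}
\label{seq1_e}
0\lra\R\stackrel{\eta}{\lra}S_1\lra R_1\lra E\lra0,\\
\label{seq2_e}
0\lra S_1\stackrel{\eta}{\lra}S_2\lra R_2\lra0,\\
\label{seq3_e}
0\lra Q\lra S_2\lra\C^l\lra0.
\end{gather}
They are the invariant parts of the cohomology sequences of the inclusions $\eta\!:\cO\to F$, $\eta\!:F\to F^{\otimes2}$, and $K\otimes F\to F^{\otimes2}$. The map to~$\C^l$ records the coefficient of $(\rd w/w)^2$ at each~$z_i^+$, where $w$ is any coordinate centered there.

Given an orientation of~$E$, choose any orientation of~$S_1$. Then \eqref{seq1_e} orients~$R_1$, multiplication by~$\theta$ orients~$R_2$, \eqref{seq2_e} orients~$S_2$, and \eqref{seq3_e} orients~$Q$. The orientation of~$S_1$ has been used twice and so does not matter. We have thus defined an orientation
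$$\fo(\eta,\theta)\qquad\hbox{of}\qquad\la(Q)\otimes\la(E).$$

In a real family, an admissible pair on the central fiber extends to a pair $(\eta,\theta)$ of real holomorphic sections: $\eta$ extends by~\eqref{van_e}, $\theta$ extends locally, and averaging makes both real. Any such extension restricts to admissible pairs $(\eta_t,\theta_t)$ on the nearby fibers, and the divisors~$Z_t$ form a flat family. All the spaces above have constant dimension. They therefore form vector bundles over~$\De_{\R}$, and the maps between them are bundle maps. Hence
\begin{equation}\label{cont_e}
\fo(\eta_t,\theta_t)~\hbox{is continuous on all of}~\De_{\R},~\hbox{including the nodal fibers.}
\end{equation}

\subsection{Smooth curves}
\label{smooth_subs}

Suppose $\Si$ is smooth, and orient the circles of~$\Si^{\si}$ arbitrarily. No marked point lies on them, so $\eta$ and~$\theta$ restrict to ordinary real-valued one-forms there, and $\theta$ has a sign at each point of $Z\cap\Si^{\si}$. Let $\nu(\eta,\theta)$ be the number of zeros of~$\eta$ on~$\Si^{\si}$, counted with multiplicity, at which $\theta$ is negative. Define
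$$\ve(\eta,\theta)=(-1)^{l+|\si|_0+\nu(\eta,\theta)}.$$
The form~$\eta$ has an even number of zeros on each circle, so $\ve(\eta,\theta)$ does not depend on the orientations of the circles.

When the data are deformed, a real zero of multiplicity~$m$ splits into $m$ nearby zeros, and the non-real ones come in conjugate pairs. The sign of~$\theta$ near this zero does not change, and non-real zeros stay non-real. Thus
\begin{equation}\label{parity_e}
\hbox{the contribution to $\nu$ from a neighborhood of each zero is locally constant mod~2.}
\end{equation}

\begin{lmm}\label{indep_lmm}
For $\Si$ smooth, the orientation
\begin{equation}\label{formula_e}
\fo_{\cC}=\ve(\eta,\theta)\,\fo(\eta,\theta)
\end{equation}
is independent of the admissible pair and is continuous in real families of smooth curves.
\end{lmm}

\begin{proof}
Replace $\theta$ by~$f\theta$, where $f$ is a nowhere zero real holomorphic function near $Z=\sum m_xx$. This multiplies $\fo(\eta,\theta)$ by the sign of the determinant of~$f$ acting on~$R_1$. The action on $R_1\otimes\C=H^0(Z;F|_Z)$ is triangular, with determinant $\prod_xf(x)^{m_x}$. Each pair of conjugate points contributes a positive factor, so the sign is $(-1)^{\nu(\eta,f\theta)-\nu(\eta,\theta)}$. Therefore \eqref{formula_e} is independent of~$\theta$.

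By~\eqref{cont_e} and~\eqref{parity_e}, the right-hand side of~\eqref{formula_e} is continuous in any real family of smooth curves with admissible pairs. In particular, for a fixed curve it is a locally constant function of $\eta\in S_1-\{0\}$. This set is connected, because $\dim S_1=g+2l-1\ge3$.
\end{proof}

For $\Si$ smooth, \ref{K3} gives $Q=T_{\cC}^*\R\ov\cM_{g,l}$. By~\eqref{E_e}, $\fo_{\cC}$ is then an orientation of the line in Proposition~\ref{curves_prp}. It is preserved by isomorphisms, since it involves no choices. It is preserved by reordering the pairs, since this acts complex linearly on~$\C^l$.

\begin{lmm}\label{forget_lmm}
Proposition~\ref{curves_prp}(2) holds for smooth curves.
\end{lmm}

\begin{proof}
We use primes for the objects associated with~$\cC'$, so that $F'=F(z^++z^-)$. Choose a nonzero $\eta\in S_1$. By continuity in~$z^+$, we may assume that $z^{\pm}\notin Z$. As a section of~$F'$, the same form has the divisor $Z'=Z+z^++z^-$. Choose $\theta'$ near~$Z'$ and let $\theta$ be its restriction to a neighborhood of~$Z$.

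The sequences \eqref{seq1_e}--\eqref{seq3_e} for~$\cC$ inject into those for~$\cC'$, with the identity on~$\R$ and~$E$. By~\eqref{van_e}, the other quotients are $\C^{l+1}/\C^l$ and the following spaces of polar parts, in a coordinate~$w$ centered at~$z^+$:
$$\frac{S_1'}{S_1}=\frac{R_1'}{R_1}=\C\frac{\rd w}{w},\quad
\frac{S_2'}{S_2}=\C\frac{\rd w^2}{w}\oplus\C\frac{\rd w^2}{w^2},\quad
\frac{R_2'}{R_2}=\C\frac{\rd w^2}{w^2},\quad
\frac{Q'}{Q}=\C\frac{\rd w^2}{w}.$$
All induced maps between the quotients, including multiplication by~$\theta'$, are complex linear. The quotients have even real dimension, so reordering them produces no signs. It follows that $\fo(\eta,\theta')$ is the product of $\fo(\eta,\theta)$ and the complex orientation of~$Q'/Q$.

The numbers $|\si|_0$ and~$\nu$ are the same for $\cC$ and~$\cC'$, while $l$ increases by one. Thus $\fo_{\cC'}$ is the product of~$\fo_{\cC}$ and the opposite of the complex orientation of~$Q'/Q$. Under the pairing in~\ref{K4}, which has the form $(a,b)\mapsto\mathrm{Re}(ab)$, this opposite orientation is dual to the complex orientation of $T_{z^+}\Si$.
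\end{proof}

\subsection{Extension over nodal curves}
\label{nodal_subs}

Let $\pi\!:\cU\!\lra\!\De$ be the Kuranishi family of a well-marked real curve with any number of nodes, with coordinates as in~\ref{K2}. Choose an admissible pair on the central fiber and extend it over the family.

\begin{lmm}\label{wall_lmm}
The function $\ve(\eta_t,\theta_t)\,\mathrm{sign}(t_1\cdots t_r)$ is constant on~$\De_{\R}^*$.
\end{lmm}

\begin{proof}
Choose $\rho>0$ and shrink~$\De$ so that $\eta$ has no zeros in the closed neighborhoods $\{|x|,|y|\le\rho\}$ of the nodes and $|t_i|<\rho^2$ for all~$i$. By~\eqref{parity_e}, $\ve$ is locally constant on~$\De_{\R}^*$. It thus suffices to show that $|\si_t|_0+\nu$ changes parity when one of the real parameters, say~$t_1$, crosses zero while $t_2,\ldots,t_k$ stay fixed and nonzero.

Let $U$ be the chosen neighborhood of the first node and $\Gamma$ be the closure of $\Si_t^{\si_t}-U$. This is a compact one-manifold which varies smoothly as $t_1$ crosses zero, and it contains all real zeros of~$\eta_t$. By~\eqref{parity_e}, the parity of~$\nu$ does not change if it is computed with the same orientation of~$\Gamma$ on both sides.

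If the node is of type~(E), the real locus in~$U$ is $\{y=\bar x,\,|x|^2=t_1\}$. This is a circle for $t_1>0$ and is empty for $t_1<0$. So $|\si_t|_0$ changes by one and $\nu$ keeps its parity.

If the node is of type~(H), the real locus in~$U$ is the hyperbola $xy=t_1$ in a square; see Figure~\ref{wall_fig}. Denote by $a^{\pm}$ its endpoints with $y=\pm\rho$ and by $b^{\pm}$ those with $x=\pm\rho$. Its branches join $a^{\pm}$ to~$b^{\pm}$ for $t_1>0$ and to~$b^{\mp}$ for $t_1<0$. The manifold~$\Gamma$ consists of circles, whose orientations we fix, and two arcs ending at these four points. There are two possibilities.

\emph{Each arc joins an $a$ to a $b$.} Orient the arcs from $b$ to~$a$ and the branches from $a$ to~$b$. This orients the real locus for both signs of~$t_1$, so $\nu$ keeps its parity. The two arcs lie on different circles for one sign of~$t_1$ and on the same circle for the other, so $|\si_t|_0$ changes by one.

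\emph{One arc joins $a^-$ to $a^+$ and the other joins $b^-$ to $b^+$.} The two arcs then lie on a single circle for both signs, so $|\si_t|_0$ is unchanged. This circle passes through $a^-,a^+,b^+,b^-$ in turn if $t_1>0$, and through $a^-,a^+,b^-,b^+$ if $t_1<0$. The induced orientations of~$\Gamma$ differ exactly on the arc~$\beta$ between $b^-$ and~$b^+$. Hence $\nu$ changes mod~2 by the number of zeros of~$\eta_t$ on~$\beta$. On the real locus in~$U$, we have $\eta=h\,\rd x/x$ with $h$ real and of constant sign. The form $\rd x/x$ is positive on the vectors pointing into~$\beta$ at both $b^+$ and~$b^-$. Therefore $\eta_t$ has opposite signs at the two ends of the oriented arc~$\beta$, and its number of zeros on~$\beta$ is odd.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\begin{scope}
\draw[dotted] (-1,-1) rectangle (1,1);
\draw[thick,->,domain=0.15:1,samples=40] plot ({\x},{0.15/\x});
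\draw[thick,->,domain=0.15:1,samples=40] plot ({-\x},{-0.15/\x});
\node at (0.2,1.22) {$a^+$};
\node at (-0.1,-1.2) {$a^-$};
\node at (1.3,0.2) {$b^+$};
\node at (-1.25,-0.1) {$b^-$};
\node at (0,-1.7) {$t_1>0$};
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw[dotted] (-1,-1) rectangle (1,1);
\draw[thick,->,domain=0.15:1,samples=40] plot ({-\x},{0.15/\x});
\draw[thick,->,domain=0.15:1,samples=40] plot ({\x},{-0.15/\x});
\node at (-0.1,1.22) {$a^+$};
\node at (0.2,-1.2) {$a^-$};
\node at (1.3,-0.1) {$b^+$};
\node at (-1.25,0.2) {$b^-$};
\node at (0,-1.7) {$t_1<0$};
\end{scope}
\end{tikzpicture}
\caption{The real locus near a node of type (H). The form $\rd x/x$ is positive along the arrows.}
\label{wall_fig}
\end{figure}

\begin{lmm}\label{KS_lmm}
The identification of $T^*\De_{\R}$ with~$Q$ over~$\De_{\R}^*$ extends to a bundle map over~$\De_{\R}$. In local frames, its determinant has the sign of $t_1\cdots t_r$, up to a constant sign.
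\end{lmm}

\begin{proof}
The natural map $\Omega_{\pi}\lra K$ is an isomorphism away from the nodes. Near the $i$-th node, $\Omega_{\pi}$ is generated by $\rd x$ and~$\rd y$ with the single relation $y\,\rd x+x\,\rd y=0$, and $K$ is generated by $\rd x/x=-\rd y/y$. The map sends $\rd x$ and~$\rd y$ to $x$ and~$-y$ times this generator. Since $x,y$ are part of a coordinate system on~$\cU$, it is injective with cokernel $\cO_{\cU}/(x,y)$. The locus $\{x=y=0\}$ projects isomorphically onto $\{t_i=0\}$. Tensoring with~$F$ and using~\ref{K3}, we obtain an exact sequence
$$0\lra T^*\De\lra\pi_*(K\otimes F)\lra\bigoplus_{i=1}^k\cO_{\De}/(t_i)\lra0.$$
The determinant of the first map is thus $t_1\cdots t_k$ times a nowhere zero function. In real frames this determinant is real on~$\De_{\R}$, where each pair of conjugate nodes contributes a factor~$|t_i|^2$.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Proposition~\ref{curves_prp}}}]
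By~\eqref{cont_e} and Lemma~\ref{wall_lmm}, the orientations~\eqref{formula_e} over~$\De_{\R}^*$ are $\mathrm{sign}(t_1\cdots t_r)$ times a continuous orientation of $\la(Q)\otimes\la(E)$ over~$\De_{\R}$. By Lemma~\ref{KS_lmm}, passing from $Q$ to $T^*\De_{\R}$ multiplies them by the same sign again. They therefore extend, uniquely, to a continuous orientation of $\la(T\De_{\R})\otimes\det\dbar_{\C}$ over all of~$\De_{\R}$. We define $\fo_{\cC}$ to be its value at~$0$. By~\ref{K1} and uniqueness, the extensions in different charts agree. The remaining assertions hold for smooth curves by Section~\ref{smooth_subs}, and thus for all curves by continuity and density.
\end{proof}

\section{Proof of the main statement}
\label{proof_sec}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{main_thm}}}]
Let $\bu=(\cC,u)$ be a stable real map. Mark additional pairs of points to obtain a map~$\bu'$ with well-marked domain. By~\ref{T1}, the fiber of~\eqref{main_e} at~$\bu'$ has the form~\eqref{split_e}. Orient the first factor by Proposition~\ref{maps_prp}, applied to $u^*TX$ with the pulled back real orientation, and the second by Proposition~\ref{curves_prp}. Together with the complex orientations of the lines $T_{z^+}\Si$ at the added pairs, \ref{T2} then orients the fiber at~$\bu$.

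The orientation of the first factor does not involve the marked points. By Proposition~\ref{curves_prp}, the result is therefore unchanged if the added pairs are reordered or another pair is added. Two disjoint collections of added pairs thus give the same orientation as their union. Any two collections are disjoint from a third, so the orientation is independent of the collection.

It follows that the orientation is preserved by all equivalences of stable maps, including the automorphisms of~$\bu$. The added points extend to sections over any small deformation of~$\bu$, so the orientation is continuous by Propositions~\ref{maps_prp} and~\ref{curves_prp}. This orients~\eqref{main_e} over the entire compactified moduli space. If $n$ is odd, $(\det\dbar_{\C})^{\otimes(n+1)}$ is a square and is canonically oriented, which gives the last claim.
\end{proof}

\begin{rmk}
Adapted frames lie in the homotopy class of trivializations used in~\cite{GZ}, so Proposition~\ref{maps_prp} orients the first factor in~\eqref{split_e} as that paper does. The two orientations of~\eqref{main_e} can thus differ only by a sign which is a locally constant function of the domain and is independent of $X$, $B$, $J$, and the real orientation. We have not computed this normalizing sign.
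\end{rmk}

\end{document}
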